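# Global well-posedness and a priori bounds for the one-dimensional Schrödinger flow without the Kähler condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Schrödinger flow from a circle or the line into any compact almost Hermitian manifold is globally well-posed for smooth data of arbitrary size, and that its Sobolev norms grow at most exponentially. The targets covered include the six-sphere and every compact symplectic manifold with a compatible metric. For Kähler targets, global existence is Ding's conjecture, whose proof was completed by Wang and Zhou. Our proof combines a modified energy with estimates on time intervals whose length is the inverse of the frequency.

## 1. Introduction

Let $(\mathcal M,g,J)$ be a closed almost Hermitian manifold, so that $J^2=-1$ and $g(J\cdot,J\cdot)=g$. Let $\nabla$ be its Levi-Civita connection. Our subject is the Cauchy problem for the Schrödinger flow
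$$
u_t=J(u)\nabla_xu_x,\qquad u(x,0)=\phi(x),\qquad u:\mathbb X\times\mathbb R\to\mathcal M, \tag{1.1}
$$
where $\mathbb X$ is the line or a circle $\mathbb T_\ell=\mathbb R/\ell\mathbb Z$.

For $\mathcal M=S^2$ this is the Heisenberg ferromagnet equation. Whenever the form $g(J\cdot,\cdot)$ is closed, (1.1) is the Hamiltonian flow of the Dirichlet energy; see [DW1, RRS]. Every compact symplectic manifold carries such a pair $(g,J)$, although many carry no Kähler structure. Another non-Kähler example is $S^6$, where (1.1) describes the binormal motion of curves in $\mathbb R^7$ [DZ].

Most of the existing theory assumes that $\mathcal M$ is Kähler, that is, $\nabla J=0$. Local existence is due to Ding and Wang [DW2] and McGahagan [McG]. In one dimension, global solutions were obtained for $S^2$ in [SSB], for locally Hermitian symmetric targets in [Ko], and for maps from the line to Riemann surfaces in [CSU]. Ding [D] conjectured that the one-dimensional flow is global for every compact Kähler target. Rodnianski, Rubinstein and Staffilani [RRS] proved this on the line, and on the circle for Riemann surfaces. Wang and Zhou [WZ] settled the remaining case, for data in $H^2$, by means of a div-curl lemma. For recent work on higher-dimensional tori, see [TZ].

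When $\nabla J\neq0$, the standard energy estimate loses a derivative. Chihara [Ch] removed this loss with a pseudodifferential operator and proved local existence on closed domains. To our knowledge, it has remained open whether these solutions are global.

Equation (1.1) is invariant under the scaling
$$
u(x,t)\mapsto u(x/\lambda,t/\lambda^2), \tag{1.2}
$$
so we may assume $\ell\ge1$. It also has the conservation law
$$
\frac d{dt}\int_{\mathbb X}|u_x|^2\,dx=0. \tag{1.3}
$$
The critical space is $H^{1/2}$, so the energy is subcritical. However, (1.3) controls far less regularity than the local theory needs, and no higher conservation law is available for a general target.

Fix an isometric embedding $\mathcal M\subset\mathbb R^d$. Let $\mathcal H^k$ be the set of maps $\phi:\mathbb X\to\mathcal M$ with $\phi_x\in H^k(\mathbb X;\mathbb R^d)$, and let $\mathcal H^\infty=\bigcap_k\mathcal H^k$.

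**Theorem 1.1.** *Let $\mathcal M$ be any closed almost Hermitian manifold, let $k$ be a positive multiple of $3$, and let $\phi\in\mathcal H^k$.*

*(a) Existence. Problem (1.1) has a global solution which satisfies (1.3) and*
$$
\|u_x(t)\|_{H^k}\le Ce^{C|t|}\big(1+\|\phi_x\|_{H^k}\big), \tag{1.4}
$$
*where $C$ depends only on $\mathcal M$, $k$ and $\|\phi_x\|_{L^2}$. If $\phi\in\mathcal H^\infty$, then $u$ is smooth on $\mathbb X\times\mathbb R$.*

*(b) Uniqueness. For each $T>0$, this is the only solution with $u_x\in L^\infty([-T,T];H^2)$.*

*(c) Lipschitz continuity. If $\|\phi_x\|_{H^3},\|\tilde\phi_x\|_{H^3}\le R$ and $\phi-\tilde\phi\in H^1$, then the corresponding solutions satisfy*
$$
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{H^1}\le C(R,T)\|\phi-\tilde\phi\|_{H^1}.
$$

Interpolating (c) with (1.4) gives continuous dependence in $H^\infty$. The case $\mathcal M=S^6$ has the following consequence, where $\times$ is the octonionic cross product.

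**Corollary 1.2.** *Every smooth closed curve in $\mathbb R^7$, parametrized by arclength, is the initial value of a unique global smooth solution of $\gamma_t=\gamma_x\times\gamma_{xx}$.*

The main work is an a priori bound on circles. It is uniform in the length, which will also give us the result on the line.

**Theorem 1.3.** *Let $k$ be a positive multiple of $3$ and let $\Lambda>0$. There is $C=C(\mathcal M,k,\Lambda)$ such that, for all $\ell\ge1$, every smooth solution of (1.1) on $\mathbb T_\ell$ with $\|\phi_x\|_{L^2}\le\Lambda$ satisfies (1.4) on its interval of existence.*

**Remark 1.4.** For Kähler targets, global existence is contained in [RRS, WZ], where less regularity is required. For general targets we do not reach $H^2$ or the energy space. The condition $3\mid k$ makes one of our energy corrections a differential expression. It is no restriction for smooth data.

Let us describe the proof of Theorem 1.3. Write $q_j$ for the $j$-th covariant derivative of $u_x$, and suppose that $\|q_k\|_{L^2}\le N^k$. By Sobolev's inequality, a term of degree $m$ in $\frac d{dt}\|q_k\|_{L^2}^2$ has size $N^{2k+(6-m)/2}$. An exponential bound requires $N^{2k}$, so the cubic, quartic and quintic terms are all too large.

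We use the strategy by which Guo [G] proved a priori bounds for the modified Benjamin–Ono equation, following Ionescu, Kenig and Tataru [IKT] and Koch and Tataru [KT]. Dispersive estimates are used only on intervals of length $1/N$, and these intervals are linked by an energy with multilinear corrections, as in the I-method [CKSTT]. We construct a space $F_N(I)$ and an energy $\mathcal E$ such that, for $|I|\le1/N$ and a spatial cutoff $\chi$,
$$
\begin{cases}
\|\chi q_j\|_{F_N(I)}\lesssim N^j,\qquad 0\le j\le k-1;\\[2pt]
\big|\mathcal E-\tfrac12\|q_k\|_{L^2}^2\big|\lesssim N^{2k-1/2};\\[2pt]
\int_I|\mathcal E'(t)|\,dt\lesssim N^{2k-1}.
\end{cases} \tag{1.5}
$$
Summing the last estimate over about $N$ intervals shows that $\|q_k\|_{L^2}$ needs a fixed time to double.

The time scale $1/N$ suits this problem because the connection and the spatial cutoff both contribute terms of size $N$ to the equation. Hence we never need to control a gauge or its holonomy for a longer time, and the circle behaves like the line.

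Two geometric facts make the energy estimate work. First, with respect to a Hermitian connection, the quadratic part of the equation for $u_x$ is antilinear in both arguments, and is therefore nonresonant. Second, the quartic part of $\mathcal E'$ has zero mean on plane waves, which yields a null structure.

Several other ideas are borrowed. Frequency-dependent time intervals appear earlier in [KTz, BGT]. The normal form in Section 5 is of Shatah's type [S] and plays the role of Chihara's operator. The bilinear estimates in Section 3 are forced versions of those in [OT], proved by interaction identities in the spirit of [PV, CGT]. The plane wave condition is related to the conservative condition of Ifrim and Tataru [IT].

Section 2 introduces the notation and derives the equation for $u_x$. Section 3 proves the properties of $F_N(I)$, and Section 4 proves a division lemma for quartic symbols. The short-time estimates are in Section 5 and the energy estimates in Section 6. Theorems 1.3 and 1.1 are proved in Sections 7 and 8.

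## 2. Notation and Definitions

In Sections 2–7, $u$ is a smooth solution on $\mathbb T_\ell$ with $\ell\ge1$ and $\|u_x\|_{L^2}\le\Lambda$, and $k$ is a positive multiple of $3$. Implicit constants depend only on $\mathcal M$, $k$ and $\Lambda$. We write $\|\cdot\|_p$ for the spatial $L^p$ norm.

We regard $T\mathcal M$ as a complex vector bundle, with $iV=JV$. Let $h$ be the Hermitian metric which is complex linear in its first argument and has real part $\langle\cdot,\cdot\rangle=g$. Set
$$
\Gamma(V)=\tfrac12J(\nabla_VJ),\qquad D=\nabla-\Gamma .
$$
The endomorphism $\Gamma(V)$ is skew-adjoint and anticommutes with $J$. It follows that $Dg=0$ and $DJ=0$. We write
$$
q=u_x,\qquad q_j=D_x^jq .
$$

**Lemma 2.1.** *There are a bilinear tensor field $B$ and a cubic tensor field $K$ on $\mathcal M$ such that*
$$
u_t=iq_1+i\Gamma(q)q,\qquad D_tq=iq_2+B(q_1,q)+K(q). \tag{2.1}
$$
*The map $B$ is antilinear in both arguments, and $\langle K(V),V\rangle=0$. The form*
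$$
\mathsf T(U,V,W)=h(W,B(U,V))
$$
*is complex trilinear and antisymmetric in $V,W$.*

**Proof.** The first equation is (1.1). The identity $\nabla_tq=\nabla_xu_t$ reads
$$
D_tq=D_xu_t+\Gamma(q)u_t-\Gamma(u_t)q .
$$
Insert the formula for $u_t$. The terms $\pm i\Gamma(q)q_1$ cancel, and we obtain (2.1) with
$$
B(U,V)=\big[i\Gamma(U)-\Gamma(iU)\big]V,\qquad
K(V)=\big[i(D_V\Gamma)(V)-i\Gamma(V)^2-\Gamma(i\Gamma(V)V)\big]V .
$$
Since $D$ preserves $g$ and $J$, the operator $(D_V\Gamma)(V)$ is skew-adjoint and antilinear. Hence every operator inside the brackets is skew-adjoint. This gives $\langle K(V),V\rangle=0$ and the antisymmetry of $\operatorname{Re}\mathsf T$ in $V,W$.

Clearly $B(U,iV)=-iB(U,V)$, and
$$
B(iU,V)=[i\Gamma(iU)+\Gamma(U)]V=-iB(U,V).
$$
Thus $\mathsf T$ is complex trilinear. Replacing $U$ by $iU$ gives the antisymmetry of $\operatorname{Im}\mathsf T$. ∎

Let $\mathsf R$ be the curvature of $D$. Then
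$$
\Phi:=[D_t,D_x]=\mathsf R(u_t,q)=\mathsf R(iq_1,q)+\mathsf R(i\Gamma(q)q,q), \tag{2.2}
$$
and
$$
D_tq_j=D_x^jD_tq+\sum_{\mu=0}^{j-1}D_x^\mu(\Phi q_{j-1-\mu}). \tag{2.3}
$$

A *monomial* is an expression $S(q_{a_1},\dots,q_{a_m})$, where $S$ is a smooth real-multilinear tensor field on $\mathcal M$, with scalar or vector values, evaluated at $u$. It has *degree* $m$, contains $|a|=\sum a_s$ derivatives, and has *weight* $m+|a|$. We denote by $\mathcal P_m^w$ the finite sums of monomials of weight $w$ and degree at least $m$. All tensor fields that occur depend only on $\mathcal M$ and $k$.

By (2.1)–(2.3),
$$
D_tq_j=iq_{j+2}+Q_j+H_j,\qquad Q_j=\sum_{\mu=0}^j\binom j\mu B(q_{\mu+1},q_{j-\mu}),\qquad H_j\in\mathcal P_3^{j+3}. \tag{2.4}
$$

For a real polynomial $p=\sum p_aX^a$ in $X_1,\dots,X_m$, we put
$$
S[p]=\sum_a p_aS(q_{a_1},\dots,q_{a_m}),\qquad \Sigma=X_1+\dots+X_m .
$$
For scalar $S$, integration by parts gives
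$$
\int S[\Sigma p]\,dx=-\int(D_qS)[p]\,dx, \tag{2.5}
$$
and the right side has degree $m+1$.

If $m\ge2$, then modulo $\Sigma$ every $X^a$ is a combination of monomials of the same degree whose exponents are all at most $\lceil|a|/2\rceil$. To see this, repeatedly replace one factor $X_s$ of an excessive power by $X_s-\Sigma$. We call this *balancing*.

Our standing hypothesis will be
$$
N\ge1,\qquad \|q_k(t)\|_2\le N^k. \tag{2.6}
$$

**Lemma 2.2.** *Assume (2.6).*

*(a) We have $\|q_j\|_2\lesssim N^j$ for $j\le k$, and $\|q_j\|_\infty\lesssim N^{j+1/2}$ for $j\le k-1$.*

*(b) If $G\in\mathcal P_m^w$, $m\ge1$ and $w-m\le k-1$, then $\|G\|_2\lesssim N^{w-(m+1)/2}$.*

*(c) If $G\in\mathcal P_m^w$ is scalar, $m\ge2$ and $w-m\le2k-1$, then $|\int G\,dx|\lesssim N^{w-1-m/2}$.*

**Proof.** Part (a) follows from
$$
\|q_j\|_2^2\le\|q_{j-1}\|_2\|q_{j+1}\|_2,\qquad
\|q_j\|_\infty^2\le\ell^{-1}\|q_j\|_2^2+2\|q_j\|_2\|q_{j+1}\|_2 .
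$$
For (b), place one factor in $L^2$ and the others in $L^\infty$.

For (c), balance each monomial using (2.5), and then do the same with the resulting terms of higher degree. All exponents are now at most $k$, and at most one equals $k$. Place the two factors with the largest exponents in $L^2$ and the others in $L^\infty$. ∎

Finally we define the short-time space. Let $L=\partial_t-i\partial_x^2$, and let $I$ be an interval with $|I|\le1/N$. For smooth functions on $\mathbb R\times I$, compactly supported in $x$, set
$$
\|f\|_{F_N(I)}=\inf_{f=v+r}\ \sup_{t\in I}\Big(\|v\|_2+\frac{\|v_x\|_2+\|Lv\|_2}N+\|r\|_2+\|r\|_\infty+\frac{\|r_x\|_2}{N^{1/2}}\Big),
$$
where $v$ and $r$ are also smooth and compactly supported in $x$. The part $v$ behaves like a free wave on $I$. The part $r$ will be a normal form correction.

## 3. Properties of the Spaces $F_N(I)$

**Lemma 3.1.** *If $\|f\|_{F_N(I)},\|f'\|_{F_N(I)}\le1$, then*
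$$
\|f\|_{L^6(\mathbb R\times I)}\lesssim1,\qquad \|f\bar f'\|_{L^2(I;H^{1/2})}\lesssim1, \tag{3.1}
$$
$$
\|\partial_x(f\bar f')\|_{L^2(\mathbb R\times I)}+\|f_xf'-ff'_x\|_{L^2(\mathbb R\times I)}\lesssim N^{1/2}. \tag{3.2}
$$

**Proof.** Decompose $f=v+r$ and $f'=w+r'$ as in the definition. Each of the four pieces, say $z$, satisfies
$$
\|z\|_2\lesssim1,\qquad\|z_x\|_2\lesssim N,\qquad\|z\|_\infty\lesssim N^{1/2}.
$$
In particular $\|f\bar f'\|_{L^2(\mathbb R\times I)}\lesssim|I|^{1/2}N^{1/2}\le1$.

At each time we also have
$$
\|rz\|_2\lesssim1,\qquad \|r_xz\|_2+\|rz_x\|_2\lesssim N,\qquad\|r\|_6\lesssim1,
$$
and the same holds for $r'$. Since $|I|\le1/N$, all contributions containing $r$ or $r'$ are acceptable. The Strichartz estimate gives
$$
\|v\|_{L^6(\mathbb R\times I)}\lesssim\|v\|_{L^\infty L^2}+\|Lv\|_{L^1L^2}\lesssim1 .
$$
It remains to bound the bilinear expressions in $v$ and $w$.

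Let $U(x,y,t)=v(x+y,t)\,\bar w(x-y,t)$. Then $U_t=i\partial_x\partial_yU+G$, and the norms in $L^2(\mathbb R^2)$ satisfy
$$
\|U\|\lesssim1,\qquad\|\nabla U\|+\|G\|\lesssim N. \tag{3.3}
$$
Taking the Fourier transform in $x$ only, we find
$$
\frac d{dt}\int_0^\infty|\widehat U|^2dy=\xi\,|\widehat U(\xi,0,t)|^2+2\operatorname{Re}\int_0^\infty\widehat G\,\overline{\widehat U}\,dy .
$$
Multiply by $\operatorname{sgn}\xi$ and integrate in $\xi$ and $t$. Then repeat with the multiplier $\xi$. By (3.3) we obtain
$$
\big\||\partial_x|^{1/2}(v\bar w)\big\|_{L^2_{x,t}}^2\lesssim1+|I|N\lesssim1,\qquad
\|\partial_x(v\bar w)\|_{L^2_{x,t}}^2\lesssim N+|I|N^2\lesssim N .
$$

Now take instead $U=v(x+y)w(x-y)-v(x-y)w(x+y)$. Then $U_t=\frac i2\Delta U+G$, and (3.3) holds again. On $y=0$ we have $U=0$ and $U_y=2(v_xw-vw_x)$. Integration by parts gives
$$
\frac d{dt}\operatorname{Im}\iint_{y>0}\bar UU_y=2\operatorname{Im}\iint_{y>0}\bar U_tU_y
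=2\|v_xw-vw_x\|_2^2+2\operatorname{Im}\iint_{y>0}\bar GU_y .
$$
Integrating over $I$ yields $\|v_xw-vw_x\|_{L^2_{x,t}}^2\lesssim N$. ∎

The correction $r$ will be built from the bilinear operator
$$
\widehat{\Theta(f_1,f_2)}(\xi)=\frac1{2\pi}\int_{\xi_1+\xi_2=\xi}\frac{i\xi_1}{1+\xi_1^2+\xi_2^2+\xi^2}\,\hat f_1(\xi_1)\hat f_2(\xi_2)\,d\xi_1 .
$$
It obeys the Leibniz rule. The denominator is chosen so that
$$
L\,\Theta(\bar f_1,\bar f_2)=i(\partial_x\bar f_1)\bar f_2-i\Theta(\bar f_1,\bar f_2)+\Theta(\overline{Lf_1},\bar f_2)+\Theta(\bar f_1,\overline{Lf_2}). \tag{3.4}
$$

**Lemma 3.2.** *The following bounds hold, as do those with $f_1$ and $f_2$ exchanged on the right:*
$$
\|\Theta(f_1,f_2)\|_\infty\lesssim\|f_1\|_2\|f_2\|_2,\qquad
\|\Theta(f_1,f_2)\|_2\lesssim\|f_1\|_{L^1+L^2}\|f_2\|_2,
$$
$$
\|\partial_x\Theta(f_1,f_2)\|_2\lesssim\|f_1\|_2\|f_2\|_2^{1/2}\|\partial_xf_2\|_2^{1/2}.
$$

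**Proof.** We use only that the symbol is $O\big((1+|\xi_1|+|\xi_2|)^{-1}\big)$. By Hilbert's inequality, the kernel $(|\xi|+|\xi'|)^{-1}$ is bounded on $L^2$. This gives the first estimate. It also gives the second when $f_1\in L^1$, because
$$
|\widehat\Theta(\xi)|\lesssim\|f_1\|_1\int\frac{|\hat f_2(\xi_2)|}{|\xi|+|\xi_2|}\,d\xi_2 .
$$
When $f_1\in L^2$, use Young's inequality and $\|(1+|\xi|)^{-1}\hat f_2\|_1\lesssim\|f_2\|_2$.

Finally, $\partial_x\Theta$ has a bounded symbol. The third estimate therefore follows from Young's inequality and $\|\hat f_2\|_1^2\lesssim\|f_2\|_2\|\partial_xf_2\|_2$. ∎

## 4. A Division Lemma

A complex-valued four-linear tensor field has *type* $n\in\{2,3,4\}$ if it is complex linear in its first $n$ arguments and antilinear in the others. Given $n$, put $\epsilon_s=1$ for $s\le n$ and $\epsilon_s=-1$ for $s>n$. Define
$$
\Omega=\sum_{s=1}^4\epsilon_sX_s^2,\qquad\nu_{ss'}=\epsilon_sX_s-\epsilon_{s'}X_{s'} .
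$$
If $S$ has type $n$ and $|a|=2k-2$, then (2.1) and (2.4) give
$$
\partial_t\,S[X^a]-iS[\Omega X^a]\in\mathcal P_5^{2k+4}. \tag{4.1}
$$

**Definition 4.1.** A *null symbol* of type $n$ is a polynomial of one of the following forms, where all exponents satisfy $a_s\le k-1$:

- (N1) $\nu_{13}X^a$ or $\nu_{14}X^a$, with $|a|=2k-1$. This form is allowed only for $n=2$.
- (N2) $\nu_{12}\nu_{34}X^a$, $\nu_{13}\nu_{24}X^a$ or $\nu_{14}\nu_{23}X^a$, with $|a|=2k-2$.

A *null term* is an expression $\operatorname{Re}S[p]$, where $S$ is a tensor field and $p$ is a null symbol of the same type.

**Lemma 4.2.** *Let $p$ be a real homogeneous polynomial of degree $2k$ in $X_1,\dots,X_4$. If $n=2$, assume that $p(1,1,-1,-1)=0$. Then $p$ is a linear combination of null symbols of type $n$, of polynomials $\Omega X^a$ with $|a|=2k-2$, and of polynomials $\Sigma X^a$ with $|a|=2k-1$.*

**Proof.** Let $\mathcal I$ be the ideal generated by $\Sigma$, $\Omega$ and the three products $\nu\nu$ in (N2). Every element of $\mathcal I$ of degree $2k$ has the required form, since balancing reduces the exponents in a monomial of degree $2k-2$ to at most $k-1$. Below, $\equiv$ means congruence modulo $\Sigma$.

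**Case 1: $n=4$.** Use the coordinates $Y_1=X_2+X_3$, $Y_2=X_1+X_3$, $Y_3=X_1+X_2$. Then
$$
\nu_{12}\nu_{34}\equiv Y_2^2-Y_1^2,\qquad\nu_{13}\nu_{24}\equiv Y_3^2-Y_1^2,\qquad\Omega\equiv Y_1^2+Y_2^2+Y_3^2 .
$$
Thus each $Y_s^2$ belongs to $\mathcal I$. Every monomial of degree at least four in three variables contains a square, so $p\in\mathcal I$.

**Case 2: $n=3$.** Eliminate $X_4$ and put $e=X_1X_2+X_1X_3+X_2X_3$. Then
$$
\nu_{12}\nu_{34}\equiv X_2^2-X_1^2,\qquad\nu_{13}\nu_{24}\equiv X_3^2-X_1^2,\qquad\Omega\equiv-2e .
$$
In the quotient by $\mathcal I$, the three squares have a common value $\sigma$, and $e=0$. The relation $X_1e=0$ reads
$$
\sigma(X_2+X_3)+X_1X_2X_3=0 .
$$
Comparing it with its two permutations gives $\sigma X_1=\sigma X_2=\sigma X_3$. Hence $0=\sigma e=3\sigma^2$. Every monomial of degree four equals some $\sigma X_sX_{s'}=\sigma^2=0$, so $p\in\mathcal I$.

**Case 3: $n=2$.** Here
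$$
\nu_{13}\nu_{24}\equiv-\nu_{13}^2,\qquad\nu_{14}\nu_{23}\equiv-\nu_{14}^2,\qquad\Omega\equiv2\nu_{13}\nu_{14}.
$$
The linear forms $\Sigma,\nu_{13},\nu_{14}$ cut out the line through $(1,1,-1,-1)$. Therefore $p\equiv\nu_{13}p_1+\nu_{14}p_2$, with $p_1,p_2$ homogeneous of degree $2k-1$.

Let $X^a=X_1^{k-1}X_2^{k-1}X_3$. Choose constants $c_1,c_2$ so that each $p_s-c_sX^a$ vanishes on this line, and hence belongs to the ideal $(\Sigma,\nu_{13},\nu_{14})$. Then
$$
p-(c_1\nu_{13}+c_2\nu_{14})X^a\in\mathcal I,
$$
and the subtracted terms are multiples of symbols of the form (N1). ∎

Let $\mathcal Q$ be a real-valued sum of monomials of degree four, each containing $2k$ derivatives. We may view it as a function of a point of $\mathcal M$ and of independent tangent vectors $q_0,q_1,\dots$ at that point. We say that $\mathcal Q$ has *zero mean on plane waves* if, for every $V\in T\mathcal M$,
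$$
\int_0^{2\pi}\mathcal Q\big|_{q_j=i^je^{i\vartheta}V}\,d\vartheta=0. \tag{4.2}
$$

**Corollary 4.3.** *If (4.2) holds, then there are a finite sum $\mathcal N$ of null terms and real expressions $G_4\in\mathcal P_4^{2k+2}$, $G_5\in\mathcal P_5^{2k+4}$ such that*
$$
\int\mathcal Q\,dx+\frac d{dt}\int G_4\,dx=\int(\mathcal N+G_5)\,dx .
$$

**Proof.** Split each tensor into its linear and antilinear parts in each argument. After conjugating and permuting arguments, we have
$$
\mathcal Q=\operatorname{Re}\sum_{n=2}^4\sum_{|a|=2k}S^n_a[X^a],
$$
with $S^n_a$ of type $n$. Only $n=2$ contributes to (4.2). Put $S=\sum_a(-1)^{a_3+a_4}S^2_a$. Then (4.2) says that
$$
\operatorname{Re}S(V,V,V,V)=0\qquad\text{for all }V .
$$
Differentiate this identity at $V=q$ in the direction $q_{2k}$. We get $\operatorname{Re}S[P]=0$, where $P=\frac14\sum_sX_s^{2k}$.

In the terms with $n=2$ we may therefore replace $X^a$ by $X^a-(-1)^{a_3+a_4}P$, which vanishes at $(1,1,-1,-1)$. Lemma 4.2 now applies to every term.

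By (2.5), the multiples of $\Sigma$ contribute to $G_5$. By (4.1), a term $\operatorname{Re}S'[\Omega X^a]$ is cancelled, modulo $\mathcal P_5^{2k+4}$, by the time derivative of $\operatorname{Re}(iS'[X^a])$. We take $G_4$ to be the sum of the latter expressions. ∎

## 5. Short-time Estimates

Throughout this section, (2.6) holds on an interval $I$ with $|I|\le1/N$.

Lift $u$ to a periodic map on $\mathbb R\times I$. Choose a unitary frame $(e_\alpha)$ of $u^*T\mathcal M$ by $D$-parallel transport, first along $x=0$ and then in $x$. The frame need not be periodic. We identify sections with their components, so that
$$
D_x=\partial_x,\qquad D_t=\partial_t+\mathsf A,\qquad\mathsf A(x,t)=-\int_0^x\Phi(y,t)\,dy .
$$
By (2.2) and Lemma 2.2,
$$
|\mathsf A(x,t)|\lesssim\|q_1\|_2\|q\|_2+\|q\|_\infty\|q\|_2^2\lesssim N\qquad\text{for }|x|\le4\ell . \tag{5.1}
$$
Fix a smooth function $\eta$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\chi(x)=\eta(x/\ell)$ and $\tilde\chi(x)=\eta(x/2\ell)$.

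**Proposition 5.1.** *For $0\le j\le k-1$, each component of $\chi q_j$ has $F_N(I)$ norm $O(N^j)$.*

**Proof.** All estimates below hold at each time in $I$, for $0\le j\le k-1$.

Let $\zeta$ be $\chi$, or a derivative of $\tilde\chi$ of order between $0$ and $k$. By (2.4),
$$
L(\zeta q_j)=\zeta Q_j+\zeta(H_j-\mathsf Aq_j)-2i\zeta'q_{j+1}-i\zeta''q_j .
$$
Lemma 2.2 and (5.1) give
$$
\|L(\zeta q_j)-\zeta Q_j\|_2+\|\zeta Q_j\|_1\lesssim N^{j+1}. \tag{5.2}
$$
The term $\chi Q_j$ may be larger than this in $L^2$, so we remove it by a normal form.

Put $\psi=\tilde\chi q$. By Lemma 2.2, (5.2) and the Leibniz rule,
$$
\|\partial_x^j\psi\|_2\lesssim N^j,\qquad
\|\partial_x^{j+1}\psi\|_2+\|L\partial_x^j\psi\|_{L^1+L^2}\lesssim N^{j+1}.
$$
Define $\theta_{\alpha\beta}=\Theta(\bar\psi_\alpha,\bar\psi_\beta)$. Distributing the derivatives and applying Lemma 3.2, we get
$$
\|\partial_x^j\theta\|_2+\|\partial_x^j\theta\|_\infty\lesssim N^j,\qquad
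\|\partial_x^{j+1}\theta\|_2\lesssim N^{j+1/2}. \tag{5.3}
$$
The same argument and (3.4) give
$$
\big\|L\partial_x^j\theta_{\alpha\beta}-i\partial_x^j\big((\partial_x\bar\psi_\alpha)\bar\psi_\beta\big)\big\|_2\lesssim N^{j+1}. \tag{5.4}
$$

Let $\mathsf b_{\alpha\beta}=\chi B(e_\alpha,e_\beta)$. Since $B$ is antilinear in both arguments and $\tilde\chi=1$ on the support of $\chi$,
$$
\chi Q_j=\sum_{\alpha,\beta}\mathsf b_{\alpha\beta}\,\partial_x^j\big((\partial_x\bar\psi_\alpha)\bar\psi_\beta\big).
$$
In this frame, the $x$-derivative of the components of $B$ is $D_qB$. Their $t$-derivative is $D_{u_t}B+O(|\mathsf A|)$. By (2.1), (5.1) and $\|q\|_\infty\lesssim N^{1/2}$,
$$
|\mathsf b|\lesssim1,\qquad|\partial_x\mathsf b|\lesssim N^{1/2},\qquad|L\mathsf b|\lesssim N+|q_1|\mathbf 1_{|x|\le2\ell}. \tag{5.5}
$$

Now set
$$
r=-i\sum_{\alpha,\beta}\mathsf b_{\alpha\beta}\partial_x^j\theta_{\alpha\beta},\qquad v=\chi q_j-r .
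$$
From (5.3) and (5.5),
$$
\|r\|_2+\|r\|_\infty+N^{-1/2}\|r_x\|_2\lesssim N^j .
$$
Hence also $\|v\|_2+N^{-1}\|v_x\|_2\lesssim N^j$. Finally, suppressing indices,
$$
Lr=-i\mathsf b\,L\partial_x^j\theta-i(L\mathsf b)\partial_x^j\theta-2(\partial_x\mathsf b)\partial_x^{j+1}\theta .
$$
By (5.4), the first term equals $\chi Q_j$ up to an error $O(N^{j+1})$ in $L^2$. The other two terms are $O(N^{j+1})$ in $L^2$ by (5.3) and (5.5); for the part containing $q_1$, use $\|q_1\|_2\|\partial_x^j\theta\|_\infty$. Together with (5.2), this gives $\|Lv\|_2\lesssim N^{j+1}$. ∎

**Proposition 5.2.** *Let $G$ be a null term or a scalar element of $\mathcal P_5^{2k+4}$. Then*
$$
\int_I\Big|\int_{\mathbb T_\ell}G\,dx\Big|\,dt\lesssim N^{2k-1}.
$$

**Proof.** Fix $\rho\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and let $\chi_0(x)=\rho(x/\ell)$. The function $G$ does not depend on the frame and is periodic. Thus
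$$
\int_{\mathbb T_\ell}G\,dx=\int_{\mathbb R}\chi_0G\,dx,
$$
and $\chi=1$ on the support of $\chi_0$. Below, $f_s$ denotes a component of $\chi q_{a_s}$.

**Case 1: a null term of the form (N1).** By symmetry, it suffices to bound integrals
$$
\int c\,\partial_x(f_1\bar f_3)\,f_2\bar f_4\,dx,
$$
where $c$ is $\chi_0$ times a component of $S$. We have
$$
\|c\|_\infty+\|c_x\|_2\lesssim1+\|q\|_2\lesssim1 .
$$
Multiplication by $c$ is therefore bounded on $L^2$ and on $H^1$, and so on $H^{1/2}$. The integral is at most
$$
C\|f_1\bar f_3\|_{H^{1/2}}\|f_2\bar f_4\|_{H^{1/2}} .
$$
By (3.1) and Proposition 5.1, its integral over $I$ is $O(N^{|a|})=O(N^{2k-1})$.

**Case 2: a null term of the form (N2).** Each factor $\nu_{ss'}$ produces, up to sign and conjugation, one of the two expressions in (3.2). The Cauchy–Schwarz inequality gives the bound $N^{1/2}N^{1/2}N^{|a|}=N^{2k-1}$.

**Case 3: $G\in\mathcal P_5^{2k+4}$.** By Lemma 2.2(c), terms of degree at least six contribute $O(|I|N^{2k})$, which is acceptable.

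After balancing, a quintic monomial has $|a|=2k-1$, with $a_1\le k$ and all other exponents at most $k-1$. Use Hölder's inequality on $\mathbb T_\ell\times I$, with
$$
\|q_{a_1}\|_{L^2}\lesssim N^{a_1-1/2},\qquad\|q_{a_2}\|_{L^\infty}\lesssim N^{a_2+1/2},\qquad\|q_{a_s}\|_{L^6}\lesssim N^{a_s}\quad(s=3,4,5).
$$
The last bound comes from (3.1) and Proposition 5.1. The product is $O(N^{2k-1})$. ∎

## 6. Energy Estimates

**Proposition 6.1.** *There is a functional $\mathcal E$, independent of $N$, with the following properties. At any time when (2.6) holds,*
$$
\big|\mathcal E-\tfrac12\|q_k\|_2^2\big|\lesssim N^{2k-1/2}. \tag{6.1}
$$
*If (2.6) holds on an interval $I$ with $|I|\le1/N$, then*
$$
\int_I|\mathcal E'(t)|\,dt\lesssim N^{2k-1}. \tag{6.2}
$$

**Proof.** Let $E_0=\frac12\|q_k\|_2^2$. Using (2.1) and (2.3) and integrating by parts, we obtain
$$
E_0'=(-1)^k\int\Big(\operatorname{Re}\mathsf T(q_1,q,q_{2k})+\langle K(q),q_{2k}\rangle\Big)dx+\sum_{\mu=0}^{k-1}(-1)^\mu\int\langle\Phi q_{k-1-\mu},q_{k+\mu}\rangle\,dx .
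$$

*Step 1: the cubic correction.* By the antisymmetry of $\mathsf T$,
$$
\mathsf T(q_1,q,q_{2k})=\tfrac12\mathsf T\big[X_1(X_3^{2k}-X_2^{2k})\big].
$$
Since $3\mid k$, the polynomial $X_3^{2k}-X_2^{2k}$ is divisible by $X_3^3-X_2^3$. Therefore
$$
b=\frac{(-1)^k}4\cdot\frac{X_1(X_3^{2k}-X_2^{2k})}{X_2^2+X_2X_3+X_3^2}
$$
is a real homogeneous polynomial of degree $2k-1$.

Put $\Omega_3=X_1^2+X_2^2+X_3^2$ and $\tilde b=(X_1-X_2-X_3)b$. Then
$$
\frac{(-1)^k}2X_1(X_3^{2k}-X_2^{2k})=\Omega_3b-\Sigma\tilde b .
$$
By (2.5), the cubic term in $E_0'$ equals
$$
\int\operatorname{Re}\big(\mathsf T[\Omega_3b]+(D_q\mathsf T)[\tilde b]\big)\,dx .
$$
Define
$$
E_1=\int\operatorname{Re}\big(i\mathsf T[b]\big)\,dx .
$$
Since $\mathsf T$ is complex trilinear, (2.4) shows that the cubic term in $E_1'$ is $-\int\operatorname{Re}\mathsf T[\Omega_3b]\,dx$. Consequently
$$
(E_0+E_1)'=\int(\mathcal Q_1+\mathcal Q_2+\mathcal Q_3+\mathcal Q_4+G)\,dx,\qquad G\in\mathcal P_5^{2k+4}, \tag{6.3}
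$$
where, writing $b=\sum b_aX^a$,
$$
\begin{aligned}
\mathcal Q_1&=\operatorname{Re}\big((D_q\mathsf T)[\tilde b]+i(D_{iq_1}\mathsf T)[b]\big),\\
\mathcal Q_2&=(-1)^k\langle K(q),q_{2k}\rangle,\\
\mathcal Q_3&=\sum_{\mu=0}^{k-1}(-1)^\mu\langle\mathsf R(iq_1,q)q_{k-1-\mu},q_{k+\mu}\rangle,\\
\mathcal Q_4&=\operatorname{Re}\,i\sum_ab_a\big(\mathsf T(Q_{a_1},q_{a_2},q_{a_3})+\mathsf T(q_{a_1},Q_{a_2},q_{a_3})+\mathsf T(q_{a_1},q_{a_2},Q_{a_3})\big).
\end{aligned}
$$
Each of these expressions has degree four and contains $2k$ derivatives.

*Step 2: the plane wave condition.* We verify (4.2) for each of them.

Since $DJ=0$, the form $D_W\mathsf T$ is complex trilinear, and it depends real-linearly on $W$. Under $q_j\mapsto e^{i\vartheta}q_j$, the term $\mathcal Q_1$ thus becomes a combination of $e^{\pm2i\vartheta}$ and $e^{\pm4i\vartheta}$. Its mean is zero.

The other three terms vanish whenever $q_j=i^jV$. Indeed, $\mathcal Q_2=\langle K(V),V\rangle=0$ by Lemma 2.1. Also $\mathsf R(iq_1,q)=-\mathsf R(V,V)=0$, so $\mathcal Q_3=0$.

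For $\mathcal Q_4$, put $Z=B(V,V)$. Then $Q_j=(-i)^{j+1}2^jZ$, and Lemma 2.1 gives
$$
\mathsf T(Z,V,V)=0,\qquad\mathsf T(V,V,Z)=-\mathsf T(V,Z,V)=|Z|^2 .
$$
Each value of $\mathsf T$ in $\mathcal Q_4$ is therefore a real multiple of $i^{|a|+1}=i^{2k}$, and so is real. Since the $b_a$ are real, $\mathcal Q_4=0$.

*Step 3: the quartic correction.* Apply Corollary 4.3 to $\mathcal Q_1+\dots+\mathcal Q_4$, and set
$$
\mathcal E=E_0+E_1+\int G_4\,dx .
$$
Both corrections are integrals of elements of $\mathcal P_3^{2k+2}$, so Lemma 2.2(c) gives (6.1).

By (6.3), $\mathcal E'$ is the integral of finitely many null terms and an element of $\mathcal P_5^{2k+4}$. Proposition 5.2 now gives (6.2). ∎

## 7. Proof of Theorem 1.3

Suppose that (2.6) holds between the times $t_0$ and $t$. Divide this interval into at most $1+N|t-t_0|$ pieces of length at most $1/N$. By Proposition 6.1,
$$
\|q_k(t)\|_2^2\le\|q_k(t_0)\|_2^2+C_1N^{2k}\big(|t-t_0|+N^{-1/2}\big), \tag{7.1}
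$$
where $C_1=C_1(\mathcal M,k,\Lambda)\ge1$. Put
$$
T_0=(8C_1)^{-1},\qquad N_0=(8C_1)^2,\qquad y(t)=\max\big(\|q_k(t)\|_2,\,N_0^k\big).
$$

Given $t_0$, define $N$ by $N^k=2y(t_0)$. If $|t-t_0|\le T_0$ and (2.6) holds between $t_0$ and $t$, then (7.1) improves (2.6) to
$$
\|q_k(t)\|_2^2\le\tfrac12N^{2k}.
$$
By continuity, $y(t)\le2y(t_0)$ whenever $|t-t_0|\le T_0$ and the solution exists. Iteration yields
$$
y(t)\le2^{1+|t|/T_0}y(0).
$$

It remains to compare covariant and ordinary norms. As $\mathbb R^d$-valued functions, $\partial_x^ku_x$ and $q_k$ differ by an element of $\mathcal P_2^{k+1}$. Lemma 2.2(b) therefore gives
$$
\|u_x\|_{H^k}\lesssim1+\|q_k\|_2 .
$$
The same argument, with ordinary derivatives in place of covariant ones, gives $\|q_k\|_2\lesssim1+\|u_x\|_{H^k}$. This proves (1.4). ∎

## 8. Proof of Theorem 1.1

We use the following special case of the local existence theorem in [Ch].

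**Proposition 8.1** (Chihara). *Let $\mathcal M$ be a closed almost Hermitian manifold. For every smooth $\phi:\mathbb T_\ell\to\mathcal M$ there is $T>0$ such that (1.1) has a smooth solution on $\mathbb T_\ell\times[-T,T]$.*

Let $\Pi_p:\mathbb R^d\to T_p\mathcal M$ be the orthogonal projection, and put $\mathbb J(p)=J_p\Pi_p$. This is a skew-symmetric $d\times d$ matrix, and (1.1) reads
$$
u_t=\mathbb J(u)u_{xx}.
$$
Pairing with $u_{xx}$ proves (1.3) whenever $u_x\in L^\infty H^2$.

**Uniqueness and Lipschitz continuity.** Let $u,\tilde u$ be solutions with $u_x,\tilde u_x\in L^\infty([-T,T];H^2)$. Put $\delta=u-\tilde u$, and assume $\delta(0)\in H^1$. Then $\delta$ is Lipschitz in time with values in $H^1$, and
$$
\delta_t=\mathbb J(u)\delta_{xx}+G,\qquad G=(\mathbb J(u)-\mathbb J(\tilde u))\tilde u_{xx}.
$$
Since $H^1$ is an algebra, $\|G\|_{H^1}\le C\|\delta\|_{H^1}$. The skew-symmetry of $\mathbb J$ gives
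$$
\frac12\frac d{dt}\|\delta\|_{H^1}^2=-\int\big\langle\partial_x(\mathbb J(u))\,\delta_x,\delta\big\rangle\,dx+(G,\delta)_{H^1}.
$$
The right side is at most $C\|\delta\|_{H^1}^2$ in absolute value, where $C$ depends only on $\mathcal M$ and the assumed norms. Gronwall's inequality proves (b). It also proves (c), once (a) is known.

**Existence on the circle.** Let $\phi$ be smooth. By Proposition 8.1 and uniqueness, there is a maximal smooth solution. Suppose that its interval of existence has a finite endpoint. Theorem 1.3, applied for $k=3,6,9,\dots$, bounds all Sobolev norms of $u$ and $u_t$ up to that endpoint. So $u(t)$ converges there in $C^\infty$, and Proposition 8.1 extends the solution. Hence the solution is global.

If $\phi\in\mathcal H^k$, approximate it in $H^{k+1}$ by smooth maps, using mollification and the nearest-point projection $\pi$ onto $\mathcal M$. The corresponding solutions satisfy (1.4) uniformly, and their time derivatives are bounded in $H^{k-1}$ on bounded time intervals. By the Arzelà–Ascoli theorem, a subsequence converges in $C([-T,T];C^2)$ for every $T$. The limit solves (1.1), and it satisfies (1.4) by weak lower semicontinuity.

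**Existence on the line.** Let $\phi\in\mathcal H^k(\mathbb R)$. For large $R$, the norm $\|\phi_x\|_{H^k(|x|\ge R)}$ is small. Fix a smooth function $\beta:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

Keep $\phi$ on $[-R,R]$. On $[R,R+1]$, replace it by
$$
\pi\big(\phi(R)+\beta(x-R)(\phi(x)-\phi(R))\big),
$$
and do likewise on $[-R-1,-R]$. On one more unit interval, join $\phi(R)$ to $\phi(-R)$ by a minimizing geodesic reparametrized by $\beta$. This produces $\phi^R\in\mathcal H^k(\mathbb T_{2R+3})$ with
$$
\|\phi^R_x\|_{H^j}\le\|\phi_x\|_{H^j}+C(\mathcal M,k),\qquad j=0,k .
$$

The constant in Theorem 1.3 does not depend on the period. Hence the solutions with data $\phi^R$ satisfy (1.4) uniformly in $R$, after enlarging the constant. As above, a subsequence converges in $C([-T,T];C^2_{\rm loc}(\mathbb R))$ for every $T$. The limit is a solution with data $\phi$ which satisfies (1.4).

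If $\phi\in\mathcal H^\infty$, uniqueness shows that the solutions obtained for different $k$ coincide. The equation then gives smoothness in time. This completes the proof of Theorem 1.1. ∎

**Proof of Corollary 1.2.** On $S^6$ with $J_pV=p\times V$, equation (1.1) is $u_t=u\times u_{xx}$. Let $\gamma_0$ be the initial curve. By (1.2) we may assume that its length is at least $1$. Let $u$ be the global solution with data $\gamma_0'$, and set
$$
\gamma=\gamma_0+\int_0^tu\times u_x\,dt' .
$$
Then $\gamma_x=u$, so $\gamma$ solves the binormal equation.

Conversely, any smooth solution satisfies $\partial_t|\gamma_x|^2=0$. Thus $\gamma_x$ takes values in $S^6$ and solves (1.1), and uniqueness follows from Theorem 1.1(b). ∎
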